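# Steady-state phase transition of a Bose-Hubbard chain at arbitrary coupling to a zero-temperature environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Hubbard chain at unit filling, attached by one end to an empty bosonic bath, was found numerically to leak particles above a critical interaction. Whether this marks a phase transition of the steady state was left open. We prove that it does, at every coupling strength, once accidental bound states in the continuum are removed by an arbitrarily weak generic perturbation. The phase is set by the sign of the chemical potential of the isolated chain, whatever the bath. On the stable side, where no perturbation is needed, the loss is bounded uniformly in time and chain length. On the unstable side a finite fraction of the bosons escapes, and the chain ends within a size-independent energy of a ground state. For narrow baths its final density lies strictly below the equilibrium value.

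---

An environment that touches a single site changes the energy of a long chain by a negligible fraction. Given enough time, it can still transform the whole chain. Deciding whether it does requires control of long times and large sizes together, which neither simulations nor expansions in the coupling provide.

Guo, de Vega, Schollwöck and Poletti [1] studied this question for a Bose-Hubbard chain (BHC) coupled to a bosonic bath. They simulated ten sites up to about twenty tunnelling times, and two sites for longer. At zero temperature they found that loss sets in at $U_s\approx2.82$, where the energy released by removing one boson changes sign. They suggested that the steady state might undergo a non-equilibrium phase transition there, but could not reach that state for large systems.

Related work includes a mean-field theory for two and four sites in a non-Markovian bath [2], studies of bosons escaping from traps [3], and few-boson bound states in impurity models [4]. For atoms, Lenzmann and Lewin [5] bounded the number of electrons that can remain at long times, using a commutator method that does not locate the threshold. To our knowledge, the steady state of a long BHC in this setting has not been characterized.

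Here we do so by rigorous analysis of the unitary dynamics. We prove that the stable phase lasts forever at any coupling, and that the generic steady state on the other side has a macroscopically lower density.

*The model*: With the tunnelling amplitude and $\hbar$ set to one, $H_{\rm tot}=H_S+H_E+H_I$, where

$$H_S=-\sum_{j=1}^{L-1}(\alpha_j^\dagger\alpha_{j+1}+{\rm H.c.})+\frac U2\sum_{j=1}^Ln_j(n_j-1),\tag{1}$$

$$H_E=\int_0^{\omega_{\max}}\! d\omega\,\omega\, b_\omega^\dagger b_\omega,\qquad H_I=\int_0^{\omega_{\max}}\! d\omega\sqrt{\mathcal J(\omega)}\,(\alpha_L^\dagger b_\omega+{\rm H.c.}).\tag{2}$$

Here $n_j=\alpha_j^\dagger\alpha_j$, $U>0$ and $L\ge2$. We assume only that $\mathcal J$ is continuous and positive on $(0,\omega_{\max})$, and that $\Lambda=\int d\omega\,\mathcal J/\omega$ is finite. This includes the baths $\mathcal J=g\omega^\eta$ of Ref. [1] for all $g,\eta>0$ and every finite cut-off.

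Let $N_S=\sum_{j\le L}n_j$, and let $E_M$ be the ground-state energy of $H_S$ with $M$ bosons. We write $E_{N_S}$ for the operator equal to $E_M$ when $N_S=M$. The initial state $\psi_0$ is the $L$-boson ground state times the bath vacuum. All operators are restricted to at most $L$ bosons, where they are bounded.

Let $e(\rho)$ be the limit of $E_M/L$ as $L\to\infty$ with $M/L\to\rho$. It exists and is convex by the usual subadditivity argument. We define

$$\Delta E=E_L-E_{L-1},\qquad \mu=e'(1^-).\tag{3}$$

We show in the Supplementary Material that $\mu<0$ for $U<2$ and $\mu>0$ for $U>2+4\pi$. Moreover, $\Delta E\to\mu$ wherever $e$ is differentiable at $\rho=1$, that is, outside the Mott phase. The data of Ref. [1] thus place the sign change of $\mu$ at $U_s\approx2.82$.

*Method*: Let $p_0,p_1,\dots$ be the orthonormal polynomials of the weight $\mathcal J$. We label the bath mode $\sqrt{\mathcal J}\,p_{l-1}$ as site $L+l$. Then $H_{\rm tot}$ describes a half-infinite chain with real, non-zero nearest-neighbor tunnelling [6]. A *steady state* $\langle\cdot\rangle_\infty$ is any limit point, as $T\to\infty$, of the averages $T^{-1}\int_0^T\langle A\rangle_t\,dt$. Here $A$ runs over the number-conserving observables on finitely many sites.

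The emission of bosons could stop at an eigenstate embedded in the continuum, and such states do occur in Bose-Hubbard models [7]. To remove them we allow residual density interactions on the half-infinite chain:

$$H=H_{\rm tot}+W,\qquad W=\sum_{\mathbf m}w_{\mathbf m}\prod_{j\ge1}\binom{n_j}{m_j}.\tag{4}$$

The sum runs over occupation patterns $\mathbf m$ with $1\le|\mathbf m|\le L$ bosons. The $w_{\mathbf m}$ are independent and uniform in $[-\epsilon_{\mathbf m},\epsilon_{\mathbf m}]$. The widths $\epsilon_{\mathbf m}>0$ are arbitrary, subject to

$$2^L\sum_{\mathbf m}\epsilon_{\mathbf m}r_{\mathbf m}^2\le1,\tag{5}$$

where $r_{\mathbf m}$ is the last occupied site of $\mathbf m$. In particular $\|W\|\le1$. None of our bounds deteriorates as the widths shrink, so $W$ can be sent to zero after $T\to\infty$ and before $L\to\infty$.

*Stability analysis*: We use three properties of the isolated chain, proved in the Supplementary Material:

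$$E_{M+1}+E_{M-1}\ge2E_M,\tag{6}$$

$$Le(M/L)\le E_M\le Le(M/L)+2\qquad(M\le L),\tag{7}$$

$$\lambda n_L\le H_S-E_{N_S}+\delta_\lambda,\qquad \delta_\lambda=\lambda\Big(2+\frac{1+\lambda}U\Big)\qquad(\lambda\ge0).\tag{8}$$

**Theorem 1 (stable phase).** *For every $L$, every time $t$ and every realization of $W$, including $W=0$,*

$$L-\langle N_S\rangle_t\le\frac{\delta_\Lambda+2\|W\|}{|\Delta E|}\quad\text{if }\Delta E<0,\qquad 
L-\langle N_S\rangle_t\le\frac{\delta_\Lambda+2\|W\|+2}{|\mu|}\quad\text{if }\mu<0.\tag{9}$$

*Proof.* Completing the square in $b_\omega$ gives $H_E+H_I\ge-\Lambda n_L$. With Eq. (8),

$$H\ge H_S-\Lambda n_L-\|W\|\ge E_{N_S}-\delta_\Lambda-\|W\|.\tag{10}$$

The conserved mean energy is at most $E_L+\|W\|$, so $\langle E_{N_S}\rangle_t\le E_L+\delta_\Lambda+2\|W\|$. Equation (6) gives $E_M\ge E_L-\Delta E\,(L-M)$. Equation (7) and the convexity of $e$ give $E_M\ge E_L-2-\mu(L-M)$. Inserting these two bounds proves Eq. (9). ∎

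The one-boson criterion of Ref. [1] therefore also controls every multi-boson channel. Level shifts due to the bath, however large, affect only a bounded number of bosons.

*Long-time dynamics in the unstable phase*: For $\mu>0$ two densities matter. The equilibrium density $\rho_+$ is the largest minimizer of $e$. The density $\rho_-$ is the smallest solution of $e(\rho)=e(1)$. Since $e(0)=0>e(1)$, they satisfy $0<\rho_-<\rho_+<1$.

**Theorem 2 (unstable phase).** *Let $\mu>0$ and $\hat\rho=N_S/L$. For almost every $W$, every steady state obeys*

$$\big\langle{\rm dist}(\hat\rho,[\rho_-,\rho_+])\big\rangle_\infty=o(1),\tag{11}$$

$$\langle H_S-E_{N_S}\rangle_\infty\le C,\tag{12}$$

$$\langle\hat\rho\rangle_\infty\le\rho_-+\frac{\omega_{\max}}{e(1)-e(\rho_+)}+o(1).\tag{13}$$

*The constant $C$ depends only on $U$ and $\mathcal J$. The $o(1)$ terms vanish as $L\to\infty$, uniformly in $W$, in its widths and in the steady state.*

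The proof has three steps. A steady state is a mixture of bound states of $H$, by the many-body RAGE argument of Lampart and Lewin [8], to which we add an energy inequality. The emission channels then cover all negative energies down to a bounded distance from the bottom of the spectrum. Finally, the argument that Jakšić and Last [9] developed for Anderson models excludes bound states from this range.

Theorems 1 and 2 make the lost fraction $1-\langle\hat\rho\rangle_\infty$ an order parameter. As $L\to\infty$ it vanishes for $\mu<0$, and it is at least $1-\rho_+>0$ for $\mu>0$.

Equation (12) says that the evaporation also cools the chain: after a macroscopic loss, its total excitation energy is of order one. Equation (13) shows that the endpoint $\rho_-$ is attained as $\omega_{\max}\to0$. For a narrow bath the chain thus overshoots $\rho_+$ and stays out of equilibrium forever.

The onset can be quantified under an extra assumption. Suppose that $e''$ is continuous near $(\rho,U)=(1,U_s)$ and equals $1/\kappa>0$ at that point, as expected in a superfluid. Then $1-\rho_+\simeq\kappa\mu$ and $1-\rho_-\simeq2\kappa\mu$, so the order parameter grows linearly in $\mu$.

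For $W=0$ we have a weaker statement, which confirms the threshold of Ref. [1] for every finite chain.

**Theorem 3.** *Let $W=0$ and $\mathcal J=g\mathcal J_1$. Fix $L$ and $U$ with $0<\Delta E<\omega_{\max}$. Then $\langle N_S\rangle_\infty\le L-1+O(g)$ as $g\to0$.*

For $\Delta E<0$, Eq. (9) gives $\langle N_S\rangle_\infty=L-O(g)$ instead. At weak coupling the steady-state boson number therefore jumps at $\Delta E=0$.

*Conclusions*: The stable-unstable transition is generically a phase transition of the steady state. Its location is a property of the isolated chain and does not depend on the strength, exponent or width of the bath.

Some questions remain open. At exactly $W=0$ we have proved extensive loss only conditionally: it holds unless $H_{\rm tot}$ has an embedded eigenvalue in one of the intervals (S3) below. That $\mu$ changes sign only once between $U=2$ and $U=2+4\pi$ is supported by Ref. [1] but not proved here. Our arguments also give no relaxation time and do not cover baths at non-zero temperature.

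## SUPPLEMENTARY MATERIAL

### Ground-state energies of the isolated chain

By the Perron-Frobenius theorem, the ground state in each number sector is unique and positive in the occupation basis. It is also the ground state for distinguishable particles. We may therefore add a distinguishable particle in the uniform orbital to get an upper bound on $E_M$. Dropping the interactions of one particle gives a lower bound. Together,

$$-2\le E_M-E_{M-1}\le-2+\frac2L+U\,\frac{M-1}L.\tag{S1}$$

Hence $e$ is Lipschitz on $[0,1]$, and $\mu\le U-2$. A product of two-site ground states gives $e(1)\le(U-\sqrt{U^2+16})/4<0$.

**Proof of Eq. (6).** We use the Lee-Yang technique of stable polynomials, as applied to exclusion processes in Ref. [10]. Represent states by polynomials of degree at most $d$, with $\alpha_j^\dagger=z_j$ and $\alpha_j=\partial_j$. A polynomial is *stable* if it has no zero with all ${\rm Im}\,z_j>0$, or vanishes identically. Limits of stable polynomials are stable by Hurwitz's theorem. Three maps preserve stability:

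1. Imaginary-time tunnelling acts as $f(z)\mapsto f(e^{\tau A}z)$, with $A$ the adjacency matrix. The matrix $e^{\tau A}$ has positive entries for $\tau>0$.
2. The operator $e^{sn_j}$, with $s$ real, rescales $z_j$ by a positive number.
3. Consider $1-sn_j$ with $0<s<1/d$. Fix the other variables in the upper half-plane, and let $\xi_1,\dots,\xi_{d'}$ be the roots of $f$ in $z=z_j$, so that ${\rm Im}\,\xi_i\le0$. Then
$$\frac{z\,(f-sz\partial_jf)}{sf}=\Big(\frac1s-d'\Big)z+\sum_{\xi_i\ne0}\frac1{z^{-1}-\xi_i^{-1}}.$$
For ${\rm Im}\,z>0$ the right side has positive imaginary part, so it does not vanish.

Now $[e^{sn_j}(1-sn_j)]^{\lfloor\tau U/s^2\rfloor}\to e^{-\tau Un_j^2/2}$ as $s\to0$. By the Trotter formula, $e^{-\tau H_S}$ preserves stability.

Apply $e^{-\tau H_S}$ to $(1+\sum_jz_j)^d$ and set all $z_j=x$. The resulting real polynomial $\sum_Mc_M(\tau)x^M$ has only real roots, so Newton's inequalities give $c_M^2\ge c_{M-1}c_{M+1}$. By positivity of the ground states, $c_M(\tau)e^{\tau E_M}$ has a positive limit as $\tau\to\infty$. Since $d$ is arbitrary, Eq. (6) follows for all $M$. It also implies $\Delta E\to\mu$ when $e'(1)$ exists.

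**Proof of Eq. (7).** Place many copies of the $M$-boson ground state side by side. The connecting bonds have zero expectation, which gives the lower bound.

For the upper bound, take the translation-invariant ground state of a ring with $rL$ sites and $rM$ bosons. By positivity, its energy per site $e_r$ is at most that of the open chain of the same length. A block of $L$ sites holds $M$ bosons on average. Its mean energy is at most $Le_r+2$, because the omitted bond contributes at most $2M/L$ in modulus. By Eq. (6) and Jensen's inequality, this mean energy is at least $E_M$. Let $r\to\infty$.

**Sign of $\mu$ at large $U$.** In the ground state of a ring at unit filling, let $D=\langle n_j(n_j-1)\rangle/2$. Split $\alpha_j=s_j+u_j$ with $s_j=|0\rangle\langle1|_j$. Then $\langle u_j^\dagger u_j\rangle\le2D$. The probability of an empty site is $\langle s_js_j^\dagger\rangle=\langle(n_j-1)_+\rangle\le D$. Applying the Cauchy-Schwarz inequality to

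$$\alpha_i^\dagger\alpha_j=u_i^\dagger\alpha_j+s_i^\dagger u_j+s_js_i^\dagger\qquad(i\neq j)$$

gives $|\langle\alpha_i^\dagger\alpha_j\rangle|\le2\sqrt{2D}+D$. The energy per site is thus at least $(U-2)D-4\sqrt{2D}$, and $e(1)\ge-8/(U-2)$ for $U>2$. Hard-core bosons give $e(1/2)\le-2/\pi$. For $U>2+4\pi$ we get $e(1)>e(1/2)$, and hence $\mu>0$.

**Proof of Eq. (8).** Let $1\le M\le L$, and let $\phi$ be the $M$-boson ground state of $H'=H_S-\lambda n_L$, with energy $E_M'$. The trial state used for Eq. (S1) gives $E'_M-E'_{M-1}\le U-1$. Let $j$ be a site with the largest mean occupation $\bar n$ in $\phi$. Then

$$-(U-1)\bar n\le\langle\alpha_j\phi|(H'-E_M')|\alpha_j\phi\rangle=\langle\alpha_j^\dagger[H',\alpha_j]\rangle_\phi\le(2+\lambda)\bar n-U\bar n(\bar n-1).$$

So $\bar n\le2+(1+\lambda)/U$, and $E_M\le\langle H_S\rangle_\phi\le E_M'+\delta_\lambda$. This is Eq. (8).

### Steady states are mixtures of bound states

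**Lemma 1.** *Let $\psi$ be any unit vector with $N\le L$ bosons. Steady states of its evolution exist. Each is a mixture $\Gamma$ of eigenvectors of $H$ with definite boson numbers at most $N$, the vacuum included. For every continuous non-decreasing function $F$,*

$${\rm Tr}\,\Gamma F(H)\le\langle\psi|F(H)|\psi\rangle.\tag{S2}$$

*Proof.* The reduced states on the sites $j\le R$ act on a finite-dimensional space. A diagonal subsequence of their time averages therefore converges, for all $R$, to consistent density matrices $\Gamma_R$.

Since $\sum_j\langle n_j\rangle_\infty\le N$, the probability of a boson in $(R,R']$ tends to zero as $R\to\infty$, uniformly in $R'$. Thus $\Gamma_R\otimes|0\rangle\langle0|$ converges in trace norm to a density matrix $\Gamma$, which commutes with the boson number.

For local $A$, the commutator $[H,A]$ is a norm limit of local operators, and its time average tends to zero. Hence $[H,\Gamma]=0$. The eigenspaces of $\Gamma$ with non-zero eigenvalue are finite-dimensional, so they are spanned by joint eigenvectors of $H$ and the boson number.

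To prove Eq. (S2), take $R>L$. Remove from $H$ the bond $(R,R+1)$ and the terms of $W$ with $r_{\mathbf m}>R$. What remains is a sum of commuting operators, $H^R=H_{\le R}+H_{>R}$. Here $H_{>R}\ge0$, because it is a compression of $H_E$. Therefore $F(H^R)\ge F(H_{\le R})$.

Let $\Pi$ project onto states with no boson within distance $q+1$ of site $R$. Each factor of $H$ moves a boson by at most one site, and the removed part of $W$ tends to zero in norm. So $\|[P(H)-P(H^R)]\Pi\|\to0$ as $R\to\infty$, for any polynomial $P$ of degree $q$. Also $\langle1-\Pi\rangle_\infty\to0$.

Approximating $F$ uniformly by polynomials, we find that the time average of $\langle F(H)-F(H^R)\rangle_t$ vanishes as $T\to\infty$ along the subsequence and then $R\to\infty$. Finally, $\langle F(H)\rangle_t$ is conserved and $F(H_{\le R})\to F(H)$ strongly. ∎

### Emission channels

**Lemma 2.** *Let $\chi$ be a normalized eigenvector of $H$ with $M$ bosons and energy $E_\chi$, and let $1\le q\le L-M$. For any compact interval inside $(E_\chi,E_\chi+q\omega_{\max})$, some $(M+q)$-boson vector has a spectral measure with a positive density on that interval.*

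*Proof.* We use Cook's method [11]. Let $h$ be smooth and supported in a compact interval $K\subset(0,\omega_{\max})$. Put $f_t=e^{-i\omega t}h/\sqrt{\mathcal J}$. The amplitude of $f_t$ on site $L+l$ is

$$f_t(l)=\int d\omega\,p_{l-1}(\omega)h(\omega)e^{-i\omega t}.$$

Since $\mathcal J$ is bounded below on $K$, the norms $\|p_l\|_{L^2(K)}$ are bounded in $l$. Markov's inequality in $L^2$ [12] states that $\|p'\|_{L^2(K)}\le C_K(\deg p)^2\|p\|_{L^2(K)}$ for every polynomial $p$. By Plancherel's theorem and the Cauchy-Schwarz inequality, $\int dt\,|f_t(l)|\le C_hl^2$.

Define $\chi_t=e^{it(H-E_\chi)}b^\dagger(f_t)^q\chi$. Then

$$\|\dot\chi_t\|=\big\|[H_I+W,b^\dagger(f_t)^q]\chi\big\|\le C_{h,L}\Big(|f_t(1)|+\sum_{\mathbf m}\epsilon_{\mathbf m}\!\!\sum_{l:\,m_{L+l}>0}\!\!|f_t(l)|\Big).$$

This is integrable by Eq. (5), so $\chi_t$ has a limit $\chi_+$. Because $f_t\to0$ weakly, $b(f_t)\chi\to0$. The commutation relations then give

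$$\langle\chi_+|e^{-isH}|\chi_+\rangle=q!\,e^{-isE_\chi}\langle f_0|f_s\rangle^q.$$

The spectral density of $\chi_+$ is thus $q!$ times the $q$-fold convolution of $|f_0|^2$, shifted by $E_\chi$. It suffices to take $h$ positive on a large enough subinterval of $(0,\omega_{\max})$. ∎

Let $E_M^*=\min_{M'\le M}E_{M'}$, and let $k$ be the smallest integer with $k\omega_{\max}>4+\delta_\Lambda$. Note that $k$ does not depend on $L$. For $k\le N\le L$ define the possibly empty interval

$$I_N=(E^*_{N-k}+1,\,0].\tag{S3}$$

We claim that, for every $W$, the channels of Lemma 2 with $M+q=N$ cover $I_N$.

Let $\sigma_M$ be the bottom of the spectrum of $H$ on states with at most $M$ bosons. By Lemma 1 with $F(x)=x$, it is also the infimum of the eigenvalues on those states. Equation (10) and trial states with an empty bath give

$$E_M^*-\delta_\Lambda-1\le\sigma_M\le E_M^*+1.$$

With Eq. (S1), this yields $0\le\sigma_{M-1}-\sigma_M<k\omega_{\max}$. Also $\sigma_0=0$.

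For $E\in I_N$ we can therefore choose $1\le M\le N-k$ with $\sigma_M<E\le\sigma_{M-1}$. Some eigenvector with $M'\le M$ bosons has energy $E_\chi\in[\sigma_M,E)$. Then $E_\chi<E<E_\chi+(N-M')\omega_{\max}$, as claimed.

### Absence of bound states in the continuum

**Lemma 3.** *For almost every $W$ and all $k\le N\le L$, $H$ has no $N$-boson eigenvalue in $I_N$.*

*Proof.* We follow Ref. [9]. In the $N$-boson sector, the term of $W$ with pattern $|\mathbf m|=N$ is the rank-one operator $w_{\mathbf m}|\mathbf m\rangle\langle\mathbf m|$. The vectors $|\mathbf m\rangle$ form a basis of this sector. Write

$$G_{\mathbf{mn}}(E)=\langle\mathbf m|(H-E-i0)^{-1}|\mathbf n\rangle.$$

After sign changes of the modes, all tunnelling amplitudes are negative. If $d$ is the least number of hops from $\mathbf n$ to $\mathbf m$, it follows that $\langle\mathbf m|H^d|\mathbf n\rangle\ne0$. So the resolvent element is not identically zero. By the boundary uniqueness theorem for Borel transforms, $G_{\mathbf{mn}}(E)$ is finite and non-zero for almost every $E$.

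Every spectral measure is absolutely continuous with respect to a weighted sum of those of the basis vectors. By Lemma 2 and the covering of $I_N$, for almost every $E\in I_N$ some $\mathbf n$ therefore has ${\rm Im}\,G_{\mathbf{nn}}>0$.

Fix $\mathbf m\ne\mathbf n$. Let $B$ be the set of pairs $(W,E)$ at which these boundary values are finite, $G_{\mathbf{mn}}\ne0$, ${\rm Im}\,G_{\mathbf{nn}}>0$ and ${\rm Im}\,G_{\mathbf{mm}}=0$. Starting from a point of $B$, shift $w_{\mathbf n}$ by $s\in\mathbb R$. Then

$$G_{\mathbf{mm}}\to G_{\mathbf{mm}}-\frac{s\,G_{\mathbf{mn}}^2}{1+sG_{\mathbf{nn}}}.$$

As a function of $s$, this maps the real line injectively into a circle of finite, non-zero radius. The circle lies in the closed upper half-plane, so it meets the real axis at most once. Each line in the direction of $w_{\mathbf n}$ therefore meets $B$ at most once, and $B$ has measure zero by Fubini's theorem.

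There are countably many $\mathbf n$. Hence, for almost every $W$, the set

$$Z_{\mathbf m}=\{E\in I_N:\ G_{\mathbf{mm}}(E)\text{ is not a finite, non-real number}\}$$

has Lebesgue measure zero. This set does not depend on $w_{\mathbf m}$, since a shift of $w_{\mathbf m}$ adds a real constant to $1/G_{\mathbf{mm}}$.

Let $\nu_{\mathbf m}$ be the spectral measure of $|\mathbf m\rangle$. Spectral averaging [13] states that $\int_{\mathbb R}dw_{\mathbf m}\,\nu_{\mathbf m}(Z)=|Z|$ for any fixed Borel set $Z$. So $\nu_{\mathbf m}(Z_{\mathbf m})=0$ almost surely, for all $\mathbf m$.

An eigenvalue in $I_N$ would be an atom of some $\nu_{\mathbf m}$. At an atom $G_{\mathbf{mm}}$ diverges, so the atom would lie in $Z_{\mathbf m}$. This is a contradiction. ∎

Lemma 3 is the only place where the randomness of $W$ is used.

### Proof of Theorem 2

Constants $C$ below depend only on $U$ and $\mathcal J$. Put $X=H_S-E_{N_S}\ge0$ and $\beta^2=\int d\omega\,\mathcal J$.

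By Eq. (8), $\langle n_L\rangle\le\delta_1$ in the initial state. Hence $\|(H-E_L)\psi_0\|\le\beta\sqrt{\delta_1}+1$, and Lemma 1 gives

$${\rm Tr}\,\Gamma\,(H-E_L)_+^2\le C.\tag{S4}$$

Since $e(1)<0$, the eigenvectors of positive energy have total weight $O(L^{-2})$ in $\Gamma$. As $\|X\|=O(L^2)$ and $\|E_{N_S}\|=O(L)$, they affect none of the estimates below.

Consider an eigenvector $\chi$ with $N$ bosons and energy $E\le0$. If $N\ge k$, Lemma 3 and Eq. (S1) give

$$E\le E^*_{N-k}+1\le E_N^*+2k+1.\tag{S5}$$

The outer inequality also holds for $N<k$, because $E_N^*\ge-2N$. Thus $Y=E_{N_S}-E+2k+1$ is non-negative in the $N$-boson sector. The first inequality in Eq. (10), combined with Eq. (8) at $\lambda=2\Lambda$, gives

$$\langle\tfrac12X+Y\rangle_\chi\le\tfrac12\delta_{2\Lambda}+2k+2.\tag{S6}$$

Averaging over $\Gamma$ proves Eq. (12).

For the lower endpoint in Eq. (11), note that $(E_{N_S}-E_L)_+\le Y+(E-E_L)_+$. Equations (7), (S4) and (S6) then give

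$$\big\langle(e(\hat\rho)-e(1))_+\big\rangle_\infty\le C/L.$$

The function $e$ is continuous and exceeds $e(1)$ on $[0,\rho_-)$. Hence $\langle(\rho_--\hat\rho)_+\rangle_\infty\to0$.

For the upper endpoint, let $M_+=\lceil\rho_+L\rceil$. If $N<M_++k$, then $\hat\rho\le\rho_++k/L$ in the state $\chi$. Otherwise Eqs. (S5) and (7) give $E\le E_{M_+}+1\le Le(\rho_+)+C$. By Eqs. (7) and (10),

$$\langle e(\hat\rho)-e(\rho_+)\rangle_\chi\le C/L.$$

The function $e-e(\rho_+)$ is non-negative, and positive on $(\rho_+,1]$. In both cases $\langle(\hat\rho-\rho_+)_+\rangle_\chi\to0$, uniformly in $\chi$. This proves Eq. (11).

Finally, energy conservation and $H_E\le\omega_{\max}L$ give

$$E_L-2\le\langle H_S+H_I\rangle_\infty+\omega_{\max}L.$$

Equations (8) and (12) imply $\langle n_L\rangle_\infty\le C$, so $|\langle H_I\rangle_\infty|\le2\beta\sqrt{CL}$. With Eqs. (7) and (12) we obtain

$$\langle e(1)-e(\hat\rho)\rangle_\infty\le\omega_{\max}+o(1).$$

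On $[\rho_-,\rho_+]$, convexity gives $e(1)-e(\rho)\ge[e(1)-e(\rho_+)](\rho-\rho_-)$. Together with Eq. (11), this proves Eq. (13). ∎

### Proof of Theorem 3

Let $P_b$ project onto all $L$-boson eigenvectors of $H=H_{\rm tot}$. We have $N_S\le L-1+P_0$, where $P_0$ is the finite-rank projection onto $N_S=L$. The RAGE theorem [11] says that the continuous part of a state leaves any finite-dimensional subspace on time average. Hence

$$\langle N_S\rangle_\infty\le L-1+\|P_b\psi_0\|^2.$$

An eigenvector $\chi$ of energy $E$ satisfies $(H+\omega-E)\,b_\omega\chi=-\sqrt{\mathcal J(\omega)}\,\alpha_L\chi$ for almost every $\omega$. If $\nu$ is the spectral measure of $\alpha_L\chi$, then

$$\int d\nu(x)\int d\omega\,\frac{\mathcal J(\omega)}{(x+\omega-E)^2}\le\int d\omega\,\|b_\omega\chi\|^2<\infty.$$

The inner integral diverges for $x\in(E-\omega_{\max},E)$, so $\nu$ vanishes on that interval.

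Choose $s>0$ with $2s$ smaller than $\Delta E$, than $\omega_{\max}-\Delta E$, and than the gap of $H_S$ at $L$ bosons. Let $P$ be the part of $P_b$ with $|H-E_L|\le s$. Let $P'$ be the spectral projection onto $|H-E_{L-1}|\le s$ in the $(L-1)$-boson sector. By the previous paragraph, $P\alpha_L^\dagger P'=0$.

For any eigenvector $\varphi$ of $H_S$ with energy $\varepsilon$, we have $\|(H-\varepsilon)\,\varphi\otimes|0\rangle\|=O(\sqrt g)$. The component of $\varphi\otimes|0\rangle$ at spectral distance at least $s$ from $\varepsilon$ therefore has norm $O(\sqrt g)$.

Apply this to $\psi_0'$, the $(L-1)$-boson ground state times the vacuum. It gives $\|(1-P')\psi_0'\|=O(\sqrt g)$, and so $\|P\alpha_L^\dagger\psi_0'\|=O(\sqrt g)$.

Now expand $\alpha_L^\dagger\psi_0'$ in eigenvectors of $H_S$. The coefficient of $\psi_0$ is strictly positive by Perron-Frobenius, while $P$ maps each excited term to a vector of norm $O(\sqrt g)$. Thus $\|P\psi_0\|=O(\sqrt g)$. Also $\|(P_b-P)\psi_0\|=O(\sqrt g)$, so $\|P_b\psi_0\|^2=O(g)$. ∎
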